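\documentclass[12pt]{article}
\usepackage{a4,amsmath,amsthm,amssymb,bbm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{proposition}[thm]{PROPOSITION}
\newtheorem{definition}[thm]{DEFINITION}

\newcommand{\one}{{\mathbbm 1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\eps}{\varepsilon}

\title{\bf Simple GKS--Lindblad generators in arbitrary dimension.\\
Stationary states and convergence of all paths}
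\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Lindblad equation with one operator $h$ and no Hamiltonian, where $h$ is
any closed, densely defined operator on a separable Hilbert space.
All stationary states of the minimal semigroup are determined, and every path is shown to converge
strongly to an explicit limit. The tool is an H-theorem for $\Tr[h^\dag h\rho^2]$.
The formula $\rho\propto(h^\dag h)^{-1}$, known from matrices, can fail even when it defines a
density matrix. We give necessary and sufficient tests for its validity.
Their outcome is unchanged by trace class perturbations of the unitary factor of $h$, and this is
false for every Schatten class with $p>1$.
We also find all states that can be made to attract every path.
\\[3ex]
PACS numbers: \quad 03.65.Yz, \quad 02.30.Tb, \quad 02.50.Ga
\\[1ex]
Keywords: open system, unbounded Lindblad generator, stationary state, recurrence
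\end{abstract}

\section{Introduction}\label{intro}

Since the generators of quantum dynamical semigroups were found in \cite{GKS76,L76}, two
questions have guided their study: which states stay at rest, and where do the others go?
The elementary case is the \emph{simple generator}
\begin{equation}\label{simple}
\D_h(\rho)=h\rho h^\dag-\tfrac12\,(h^\dag h\rho+\rho h^\dag h).
\end{equation}
Dietz \cite{D03} noticed that $(h^\dag h)^{-1}$ solves $\D_h(\rho)=0$.
For matrices, Baumgartner, Narnhofer and Thirring \cite{BNT08} gave the complete answer.
After $h$ is split into indecomposable parts, the stationary states are assembled from the kernel of $h$
and from Dietz's formula on the invertible parts, and no path circles forever.
Their proofs use triangular matrices, induction on the dimension, and the compactness of the
set of states.

Later work went on to general generators, in finite dimension in \cite{BN08,BN12};
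see \cite{AFGK26} for a recent review.
In infinite dimension, Carbone and Pautrat \cite{CP16} decomposed the stationary states along
minimal enclosures. This gives their abstract tensor product form, but does not say which
enclosures and states occur for a given generator.
There are sufficient conditions for a stationary state to exist \cite{FR01} and for the trace to be
preserved \cite{CF98}. The general results on long times assume a faithful stationary state or an
absorbing recurrent subspace, or they concern time averages \cite{FV82,CG21,G22}.
In quantum engineering, convergence to the kernel has been proved for the oscillator with
$h=a^k-\alpha^k$ \cite{ASR16}, and for related two-mode equations under assumptions of trace
preservation, tightness and density \cite{RRS23}.

In this paper $h$ is a closed, densely defined operator on a separable Hilbert space $\Hh$, and
nothing else is assumed. Decay, dissipation and dephasing, the three processes distinguished in
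\cite{BNT08}, are now joined by a fourth: escape to infinity. If it takes place in finite time,
trace is lost, and one speaks of \emph{explosion}.

The meaning of (\ref{simple}) for unbounded $h$ is fixed by the following standard result
\cite{Da77,CF98,F99}. We write $h=UK$ for the polar decomposition and put $\Gamma_t=e^{-tK^2/2}$.
For $t>0$ the operators $K\Gamma_t$ and $h\Gamma_t$ are bounded.

\begin{proposition}{\bf The minimal semigroup:}\label{minimal}
For $\sigma$ of trace class let $\TT_0^t\sigma=\Gamma_t\sigma\Gamma_t$ and
\begin{equation}\label{dyson}
\TT_n^t\sigma=\int C\sigma C^\dag\,ds_0\cdots ds_{n-1},\qquad
C=\Gamma_{s_n}(h\Gamma_{s_{n-1}})\cdots(h\Gamma_{s_0}),
\end{equation}
where the integral runs over all $s_i>0$ with $s_0+\dots+s_n=t$.
For each $r\in[0,1]$ the maps $\sum_n r^n\TT_n^t$ form a strongly continuous semigroup of completely
positive maps on the trace class which do not increase the trace.
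The semigroup $\TT^t=\sum_n\TT^t_n$ is the minimal solution of $\dot\rho=\D_h(\rho)$.
For bounded $h$ it is $e^{t\D_h}$.
\end{proposition}

Our main results are Theorems \ref{stat} and \ref{conv}. The first lists all stationary states of $\TT^t$.
They are built from the kernel of $h$ and from the operators $(h_j^\dag h_j)^{-1}$, where $h_j$ runs
through those indecomposable parts which have a Hilbert--Schmidt inverse and do not explode.
The second says that every path converges, with no time averaging and no tightness assumption, and it
gives the limit. For matrices these two statements reduce to the classification and the absence of
circular paths in \cite{BNT08}.

Both rest on one inequality. For bounded $h$ it comes from the identity
\begin{equation}\label{identity}
\frac d{dt}\Tr[h^\dag h\,\rho^2]=-\|\dot\rho\|_2^2-\tfrac14\,\|[h^\dag h,\rho]\|_2^2 .
\end{equation}
If $(h^\dag h)^{-1}$ is stationary, this functional is one of the quadratic Lyapunov functions
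derived from Petz's monotone metrics \cite{P96,TKRWV10,RS13}.
What we use, and have not found in the literature, is that its decrease controls the speed $\|\dot\rho\|_2$,
and that it needs no stationary state at all.

The condition of non-explosion cannot be dropped, so we characterize it as well.
Theorem \ref{test} does this by a flux condition, and by the divergence of one explicit series.
Theorem \ref{leading} solves the inverse problem of steering all paths to a given state.
Section \ref{special} treats bounded $h$ and gives examples that show the sharpness of the statements.
Two auxiliary lemmas are proved in the Appendix.

\section{The semigroup of a closed operator}\label{semigroup}

\subsection{Basic properties of the evolution}\label{basic}

We denote the trace class by $\B_1$ and the Hilbert--Schmidt space by $\B_2$, with norms
$\|\cdot\|_1$ and $\|\cdot\|_2$. A \emph{state} is a positive operator of trace one.
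We write $\sigma(t)=\TT^t\sigma$ and call $\sigma\in\B_1$ \emph{stationary} if $\sigma(t)=\sigma$ for all $t$.
The projector onto $\ker h$ is $P$, so that $P^\perp=\one-P=U^\dag U$.
Integrals of bounded operators are taken in the weak sense.

If one counts jumps and forgets the time between them, one obtains the \emph{jump map}
\begin{equation}\label{jump}
\Phi(x)=U M(x)U^\dag,\qquad M(x)=\int_0^\infty (K\Gamma_s)\,x\,(K\Gamma_s)\,ds .
\end{equation}
Since $\int_0^\infty K^2\Gamma_s^2\,ds=P^\perp$, the maps $M$ and $\Phi$ are normal positive contractions on the
bounded operators, and they do not increase the trace.
If $K$ has an eigenbasis with eigenvalues $k_m>0$, then
\begin{equation}\label{schur}
M(x)_{mn}=\frac{2k_mk_n}{k_m^2+k_n^2}\;x_{mn}.
\end{equation}

\begin{lem}{\bf Filling of the kernel:}\label{kernel}
For positive $\sigma\in\B_1$ the operator $P\sigma(t)P$ increases with $t$ and converges in trace norm to
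$\sum_{n\geq0}P\,\Phi^n(\sigma)P$.
\end{lem}
\begin{proof}
We have $P\Gamma_s=P$. So $P(\TT_n^t\sigma)P$ is the integral, over $s_0+\dots+s_{n-1}<t$, of a positive
integrand which does not depend on $t$. It increases to $P\Phi^n(\sigma)P$.
The traces of the sums are bounded by $\Tr\sigma$.
\end{proof}

Most calculations will be done with the following operators.

\begin{definition}
A positive $\sigma\in\B_1$ is \textbf{tame}, with constant $c$, if
$\langle K\psi|\sigma|K\psi\rangle\leq c\|\psi\|^2$ for all $\psi$ in the domain of $K$.
The bounded operator defined by this form is written $K\sigma K$.
\end{definition}

For $\psi$ in the domain of $K$ the operator $|\psi\rangle\langle\psi|$ is tame.
Hence the tame operators span a dense subspace of $\B_1$.

\begin{lem}{\bf Evolution of tame operators:}\label{tame}
Let $\sigma$ be tame with constant $c$, and put $X=K\sigma K$.
\begin{description}
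\item[a)] Each $\sigma(t)$ is tame with constant $c$, and $X(t)=K\sigma(t)K$ satisfies
\begin{gather}
\sigma(t)=\Gamma_t\sigma\Gamma_t+\int_0^t\Gamma_{t-s}UX(s)U^\dag\Gamma_{t-s}\,ds,\label{lastjump}\\
\int_0^\infty UX(t)U^\dag\,dt=\sum_{n\geq1}\Phi^n(\sigma).\label{green}
\end{gather}
The second equation holds for expectation values, which may be infinite.
\item[b)] If $\sigma$ is stationary and commutes with $K$, then $X=UXU^\dag$.
\end{description}
\end{lem}
\begin{proof}
a) Let $X_n(t)$ be the positive form obtained from (\ref{dyson}) on replacing $\Gamma_{s_n}$ by $K\Gamma_{s_n}$.
Then $X_0(t)=\Gamma_tX\Gamma_t$ and
$$X_{n+1}(t)=\int_0^t (K\Gamma_{t-s})\,UX_n(s)U^\dag\,(K\Gamma_{t-s})\,ds .$$
Since $\Gamma_t^2+\int_0^tK^2\Gamma_s^2\,ds=\one$, induction gives $\sum_{n\leq m}X_n(t)\leq c\one$ for all $m$ and $t$.
So $\sigma(t)$ is tame, with $X(t)=\sum_nX_n(t)$. By (\ref{dyson}) and (\ref{jump}),
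$$\TT^t_{n+1}\sigma=\int_0^t\Gamma_{t-s}UX_n(s)U^\dag\Gamma_{t-s}\,ds,\qquad
\int_0^\infty UX_n(t)U^\dag dt=\Phi^{n+1}(\sigma).$$
Summing over $n$ gives (\ref{lastjump}) and (\ref{green}).

b) Here $X(s)=X$. Take the expectation of (\ref{lastjump}) in a vector $\psi$ of the domain of $K^2$ and
differentiate at $t=0$. This gives
$\langle\psi|UXU^\dag|\psi\rangle=\re\langle K^2\psi|\sigma|\psi\rangle=\langle\psi|X|\psi\rangle$.
\end{proof}

\begin{proposition}{\bf Dietz's formula and explosion.}\label{formula}
Suppose that $h$ is injective and that $\omega=(h^\dag h)^{-1}$ is of trace class. Then $\omega(t)\leq\omega$.
The operator $\omega$ is stationary if and only if $\TT^t$ preserves the trace.
In that case $U$ is unitary, so $h$ has an inverse in $\B_2$.
\end{proposition}
\begin{proof}
The operator $\omega$ is tame with $K\omega K=\one$, and $K$ is onto.
So Lemma \ref{tame}a gives $\omega(t)\leq\omega$, with equality if the trace is preserved.
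Conversely, the loss $\Tr\sigma-\Tr\sigma(t)$ equals $\Tr[D_t\sigma]$ for some bounded $D_t\geq0$.
If $\omega$ is stationary, then $\Tr[D_t\omega]=0$, and $D_t=0$ because $\omega$ is injective.
Lemma \ref{tame}b then gives $UU^\dag=\one$.
\end{proof}

\subsection{Superoperators and an H-theorem}\label{superop}

On $\B_2$, multiplication by $K$ from the left and from the right defines two commuting positive
selfadjoint operators $K_L$ and $K_R$. Using their joint spectral calculus we put
$$N=\tfrac12(K_L^2+K_R^2),\qquad \Delta=K_L^2-K_R^2,\qquad J\sigma=U(K_LK_R\sigma)U^\dag .$$
Formally $\D_h=J-N$ and $\Delta\sigma=[h^\dag h,\sigma]$. We have $e^{-tN}\sigma=\Gamma_t\sigma\Gamma_t$, and
$\Delta\sigma=0$ means that $\sigma$ commutes with the spectral projectors of $K$.
On the domain of $N$,
\begin{equation}\label{pythagoras}
\|J\sigma\|_2^2=\|K_LK_R\sigma\|_2^2=\|N\sigma\|_2^2-\tfrac14\|\Delta\sigma\|_2^2 .
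\end{equation}
The functional we need is
$$\E(\sigma)=\|N^{1/2}\sigma\|_2^2 .$$
Both $\E(\sigma)$ and $\|\Delta\sigma\|_2$ are set to $+\infty$ outside their domains, and both are lower
semicontinuous on $\B_2$. For a state, $\E(\rho)=\Tr[h^\dag h\rho^2]$. If $\sigma$ is tame with constant $c$, then
$\E(\sigma)\leq\|K\sigma^{1/2}\|^2\Tr\sigma\leq c\Tr\sigma$.

\begin{thm}{\bf H-theorem.}\label{htheorem}
Let $\sigma\in\B_1$ and $\E(\sigma)<\infty$. Then $t\mapsto\sigma(t)$ is locally absolutely continuous in $\B_2$, and
\begin{equation}\label{hineq}
\E(\sigma(t))+\int_0^t\Big(\|\dot\sigma(s)\|_2^2+\tfrac14\|\Delta\sigma(s)\|_2^2\Big)ds\;\leq\;\E(\sigma).
\end{equation}
\end{thm}
\begin{proof}
As in \cite{K54,Da77} we first damp the jumps. For $0<r<1$ let $\D_r=rJ-N$ on the domain of $N$.
For $\re\lambda>0$ we have $\|J(\lambda+N)^{-1}\|\leq1$ by (\ref{pythagoras}), so
\begin{equation}\label{resolvent}
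(\lambda-\D_r)^{-1}=\sum_{n\geq0}r^n(\lambda+N)^{-1}\big(J(\lambda+N)^{-1}\big)^n
\end{equation}
has norm at most $1/((1-r)|\lambda|)$. Hence $\D_r$ generates a bounded analytic semigroup on $\B_2$
\cite[Section II.4]{EN00}.
On $\B_1$, the $n$-th term of (\ref{resolvent}) is the Laplace transform of $r^n\TT_n^t$.
Therefore $e^{t\D_r}=\sum_nr^n\TT_n^t$ on $\B_1$.

Put $\sigma_r(t)=e^{t\D_r}e^{-(1-r)N}\sigma$. The initial value lies in the domain of $N$, and the graph norms of
$\D_r$ and $N$ are equivalent. So $\sigma_r$ is continuously differentiable and $N\sigma_r$ is continuous.
From $N\sigma_r+\dot\sigma_r=rJ\sigma_r$ and (\ref{pythagoras}) we get
\begin{align*}
\frac d{dt}\E(\sigma_r)=2\re\langle N\sigma_r|\dot\sigma_r\rangle
&=r^2\|J\sigma_r\|_2^2-\|N\sigma_r\|_2^2-\|\dot\sigma_r\|_2^2\\
&\leq-\tfrac14\|\Delta\sigma_r\|_2^2-\|\dot\sigma_r\|_2^2 .
\end{align*}
Since $\E(\sigma_r(0))\leq\E(\sigma)$, the left side of (\ref{hineq}), formed with $\sigma_r$, is at most $\E(\sigma)$.

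Now let $r\uparrow1$. Then $\sigma_r(t)\to\sigma(t)$ in trace norm for each $t$.
The derivatives $\dot\sigma_r$ are bounded in $L^2(0,\infty;\B_2)$, and every weak limit point of them is a derivative of
$\sigma(t)$. Lower semicontinuity and Fatou's lemma give (\ref{hineq}).
\end{proof}

For bounded $h$ the calculation can be done at $r=1$, and it gives (\ref{identity}).

\section{Simple generators at long times}

\subsection{Splitting and ergodic parts}\label{structure}

Let $\Cc$ be the von Neumann algebra of all bounded operators which commute with $U$, $U^\dag$ and the spectral
projectors of $K$. Its projectors are the ones that reduce $h$. From (\ref{dyson}) one reads off
\begin{equation}\label{covariance}
\TT^t(a\sigma b)=a\,(\TT^t\sigma)\,b\qquad\text{for }a,b\in\Cc .
\end{equation}
The restriction of $h$ to the range of a projector $q\in\Cc$ is a \emph{part} of $h$. Its semigroup is the
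restriction of $\TT^t$. The part is \emph{indecomposable} if $q$ is minimal, that is, if $q\Cc q=\mathbb C q$.
In infinite dimension $h$ need not have any indecomposable part.

\begin{definition}
An operator is \textbf{ergodic} if it is indecomposable, has an inverse in $\B_2$, and its semigroup preserves the trace.
\end{definition}

Choose one representative $h_j$, acting in a space $\Kk_j$, from each unitary equivalence class of ergodic parts of $h$.
Let $P_j$ be the projector onto the closed span of all parts in that class.
It is the central support of each of the corresponding minimal projectors.
By the structure of type I factors, the $P_j$ are mutually orthogonal and central in $\Cc$, and
\begin{equation}\label{tensor}
P_j\Hh=\Mm_j\otimes\Kk_j,\qquad h|_{P_j\Hh}=\one\otimes h_j,\qquad P_j\,\Cc=\B(\Mm_j)\otimes\one ,
\end{equation}
with multiplicity spaces $\Mm_j$. We put
$$P_+=\sum_jP_j,\qquad Z_j=\Tr[(h_j^\dag h_j)^{-1}],\qquad \rho_j=(h_j^\dag h_j)^{-1}/Z_j .$$
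Note that $PP_+=0$. By Proposition \ref{formula} and (\ref{covariance}), $m\otimes\rho_j$ is stationary for every trace class
operator $m$ on $\Mm_j$.

\begin{lem}\label{rigid}
Let $\sigma$ be tame, stationary, and commuting with $K$. Then $\sigma=P\sigma P+\sum_j\sigma_j\otimes\rho_j$
with positive trace class operators $\sigma_j$ on $\Mm_j$.
\end{lem}
\begin{proof}
The operator $X=K\sigma K$ commutes with $K$ and satisfies $X=XP^\perp$.
By Lemma \ref{tame}b, $XU=UXU^\dag U=UX$. Since $X$ is selfadjoint, it lies in $\Cc$.
Moreover $\sigma=P\sigma P+K^{-2}X$, with the inverse taken on $P^\perp\Hh$.

Let $Q\in\Cc$ be the spectral projector of $X$ for $[\eps,\infty)$, where $\eps>0$.
Then $Q\leq P^\perp$, and $K^{-2}Q\leq\sigma/\eps$ is of trace class.
By Lemma \ref{atoms} in the Appendix, $Q$ is a sum of minimal projectors $q\in\Cc$.
For each of them $qXq=\gamma q$ with $\gamma\geq\eps$, so that $q\sigma q=\gamma K^{-2}q$.
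This operator is stationary by (\ref{covariance}).
By Proposition \ref{formula} the part of $h$ in $q\Hh$ is ergodic. Hence $Q\leq P_+$.
Letting $\eps\to0$ we get $X=XP_+$, and (\ref{tensor}) gives $X=\sum_jx_j\otimes\one$.
The claim follows with $\sigma_j=Z_jx_j$.
\end{proof}

\subsection{Stationary states}\label{invariant}

The limit of a path will be given by
\begin{equation}\label{omega}
\Omega\sigma=\sum_{n\geq0}P\,\Phi^n(\sigma)P+\sum_j\Tr_{\Kk_j}[P_j\sigma P_j]\otimes\rho_j .
\end{equation}
In view of Lemma \ref{kernel}, $\Omega$ is a bounded positive linear map on $\B_1$.

\begin{proposition}{\bf Time averages.}\label{average}
For tame $\sigma$ the averages $\sigma_T=\frac1T\int_0^T\sigma(t)\,dt$ converge weakly in $\B_2$ to $\Omega\sigma$ as $T\to\infty$,
and $\E(\sigma_T-\Omega\sigma)\to0$.
\end{proposition}
\begin{proof}
Let $\V=\{\eta\in\B_1:\E(\eta)<\infty\}$. By Theorem \ref{htheorem}, the rule
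$W^tN^{1/2}\eta=N^{1/2}\TT^t\eta$ defines a semigroup of contractions on the closure of $N^{1/2}\V$ in $\B_2$.
Testing with vectors in the domain of $N^{1/2}$ shows that it is weakly continuous, hence strongly continuous.
By von Neumann's ergodic theorem,
$$N^{1/2}\sigma_T\to\Pi N^{1/2}\sigma\quad\text{in norm},$$
where $\Pi$ is the orthogonal projector onto the fixed vectors of $W^t$.

Let $\bar\sigma$ be a weak limit point of the bounded family $\sigma_T$ in $\B_2$, as $T\to\infty$.
It is positive, of trace class, and tame by Lemma \ref{tame}a.
Since $N^{1/2}$ is closed, $N^{1/2}\bar\sigma=\Pi N^{1/2}\sigma$.
This vector is fixed, so $\E(\bar\sigma(t))=\E(\bar\sigma)$ for all $t$.
Then the integral in (\ref{hineq}) vanishes for $\bar\sigma$. Thus $\bar\sigma$ is stationary and commutes with $K$, and
Lemma \ref{rigid} gives $\bar\sigma=P\bar\sigma P+\sum_j\sigma_j\otimes\rho_j$.

The term $P\bar\sigma P$ is given by Lemma \ref{kernel}. To find $\sigma_j$, take $m$ of finite rank on $\Mm_j$.
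The operator $\mu=m\otimes\rho_j$ is stationary and lies in $\V$, so $N^{1/2}\mu$ is a fixed vector. For $\eta\in\V$,
$$\langle N^{1/2}\mu|N^{1/2}\eta\rangle
=\tfrac12\langle K_L\mu|K_L\eta\rangle+\tfrac12\langle K_R\mu|K_R\eta\rangle
=Z_j^{-1}\Tr[(m^\dag\otimes\one)P_j\eta P_j].$$
As $\Pi$ is orthogonal, this number is the same for $\eta=\sigma$ and for $\eta=\bar\sigma$.
So $\sigma_j=\Tr_{\Kk_j}[P_j\sigma P_j]$. Every limit point therefore equals $\Omega\sigma$, and both claims follow.
\end{proof}

\begin{thm}{\bf The stationary states of an arbitrary simple generator.}\label{stat}
Let $h$ be closed and densely defined. An operator $\sigma\in\B_1$ is stationary if and only if
\begin{equation}\label{allstat}
\sigma=\sigma_0+\sum_j\sigma_j\otimes\frac{(h_j^\dag h_j)^{-1}}{\Tr[(h_j^\dag h_j)^{-1}]},
\end{equation}
where $\sigma_0$ is a trace class operator on $\ker h$ and the $\sigma_j$ are trace class operators on the $\Mm_j$,
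with summable trace norms. It is a state if and only if $\sigma_0$ and all $\sigma_j$ are positive and their traces add up to one.
In particular:
\begin{description}
\item[a) Dissipation.] An injective indecomposable $h$ has a stationary state if and only if it is ergodic.
The state is then unique and proportional to $(h^\dag h)^{-1}$.
\item[b) Decay.] If $h$ is indecomposable and not injective, the stationary states are exactly the states on $\ker h$.
\item[c) Dephasing.] A stationary state can have a nonzero block between two orthogonal indecomposable parts only if
both have a kernel, or if they are ergodic and equivalent.
\item[d) Escape.] There is no stationary state if and only if $h$ is injective and has no ergodic part.
\end{description}
\end{thm}
\begin{proof}
Operators on $\ker h$ are stationary by (\ref{dyson}), and so are the $\sigma_j\otimes\rho_j$.
For the converse, recall that the tame operators span a dense subspace, and that $\TT^t$ and $\Omega$ are uniformly bounded on $\B_1$.
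So the weak convergence in Proposition \ref{average} holds for all $\sigma\in\B_1$.
For stationary $\sigma$ it says that $\sigma=\Omega\sigma$, which has the form (\ref{allstat}).
Parts a) to d) are read off from this form, because a minimal projector of $\Cc$ is either below $P_j$ or orthogonal to it.
\end{proof}

\subsection{The limits of paths}\label{paths}

The term $\|\dot\sigma\|_2^2$ in the H-theorem lets us remove the time average.
Let $E_\delta$ be the spectral projector of $K$ for $[\delta,\infty)$.

\begin{thm}{\bf Every path converges.}\label{conv}
Let $h$ be closed and densely defined, let $\rho$ be any state, and let $\rho_\infty=\Omega\rho$ as in (\ref{omega}).
As $t\to\infty$:
\begin{description}
\item[a)] $\rho(t)\psi\to\rho_\infty\psi$ in norm for every $\psi\in\Hh$.
\item[b)] $\|(\rho(t)-\rho_\infty)E_\delta\|_2\to0$ for every $\delta>0$.
If $h$ has closed range, then $\|\rho(t)-\rho_\infty\|_2\to0$.
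\item[c)] $\|\rho(t)(P+P_+)-\rho_\infty\|_1\to0$, and
$$\lim\|\rho(t)-\rho_\infty\|_1=\lim\Tr\rho(t)-\Tr\rho_\infty .$$
So the convergence is in trace norm whenever $\Tr\rho_\infty=1$.
\end{description}
In particular every periodic path is constant, and the generator of $\TT^t$ has no nonzero eigenvalue on the imaginary axis.
\end{thm}
\begin{proof}
\emph{Away from the kernel.} Let $\sigma$ be tame. For $x\in\B_2$ we have $\|xE_\delta\|_2^2\leq2\delta^{-2}\E(x)$.
Write
$$\sigma(t)-\Omega\sigma=\big(\sigma(t)-\TT^t\sigma_T\big)+\TT^t(\sigma_T-\Omega\sigma).$$
Here $\TT^t\sigma_T$ is the average of the path over $[t,t+T]$. The Cauchy--Schwarz inequality and Theorem \ref{htheorem} give
$$\|(\sigma(t)-\Omega\sigma)E_\delta\|_2\leq\Big(T\int_t^\infty\|\dot\sigma(s)\|_2^2\,ds\Big)^{1/2}
+\frac{\sqrt2}{\delta}\,\E(\sigma_T-\Omega\sigma)^{1/2}.$$
For fixed $T$ the first term tends to zero as $t\to\infty$, by (\ref{hineq}).
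The second is small for large $T$, by Proposition \ref{average}.
By density the first claim of b) holds for every state.

\medskip\noindent
\emph{On the kernel.} By Lemma \ref{kernel}, $P\rho(t)P\to\rho_\infty P$ in trace norm. We show that $P^\perp\rho(t)P\to0$ in trace norm.
We shall use that $\|\eta Q\|_1\leq(\Tr[\eta Q])^{1/2}$ if $Q$ is a projector, $\eta\geq0$ and $\Tr\eta\leq1$.
Given $\eps>0$, choose $t_0$ so that $\Tr[P\rho(t)]$ grows by less than $\eps^2$ after $t_0$, and put
$\eta=P^\perp\rho(t_0)P^\perp$.
The maps $\TT_n^s$ with $n\geq1$ annihilate all operators of the form $Px$ or $xP$. Hence
$$\rho(t_0+s)=\eta(s)+\Gamma_s\big(\rho(t_0)-\eta\big)\Gamma_s .$$
It follows that $\Tr[P\eta(s)]<\eps^2$, and so $\|P^\perp\eta(s)P\|_1\leq\eps$.
The remaining contribution to $P^\perp\rho(t_0+s)P$ is $\Gamma_sP^\perp\rho(t_0)P$.
It tends to zero in trace norm, since $\Gamma_sP^\perp\to0$ strongly. Thus
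\begin{equation}\label{kercol}
\|(\rho(t)-\rho_\infty)P\|_1\to0 .
\end{equation}
The ranges of $P$ and of the $E_\delta$ span a dense subspace, so a) follows.
If $h$ has closed range, then $E_\delta=P^\perp$ for small $\delta$, and b) is complete.

\medskip\noindent
\emph{On the ergodic parts.} Choose a projector $F\leq P_+$ of finite rank with $\Tr[\rho_\infty(P_+-F)]<\eps^2$.
By a), $(\rho(t)-\rho_\infty)F\to0$ in trace norm. By (\ref{covariance}) and (\ref{omega}),
$\Tr[\rho(t)P_+]\leq\Tr[\rho P_+]=\Tr[\rho_\infty P_+]$.
So $\Tr[\rho(t)(P_+-F)]<\eps^2$ for large $t$, and
$\limsup\|(\rho(t)-\rho_\infty)P_+\|_1\leq2\eps$.
Together with (\ref{kercol}) this is the first claim of c).
With $P_0=\one-P-P_+$, this claim and its adjoint give
$\|\rho(t)-\rho_\infty-P_0\rho(t)P_0\|_1\to0$. The second claim follows, since $P_0\rho(t)P_0$ is positive.

By linearity a) holds on all of $\B_1$, which gives the last sentence.
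\end{proof}

\subsection{Recurrence and explosion}\label{recurrence}

It remains to decide which operators with a Hilbert--Schmidt inverse are ergodic.
For classical Markov processes the corresponding question is answered by the recurrence of the jump chain \cite{N97},
and transience of a reversible chain is detected by a flow to infinity \cite{Ly83}.
Both ideas have counterparts here; for recurrence of general quantum semigroups see \cite{FR03}.
In this subsection $K$ has an eigenbasis and $U$ is unitary.
So $\Phi$ is given by (\ref{schur}), it preserves the trace, and $\Phi(\one)=\one$.

\begin{thm}{\bf Tests for the formula.}\label{test}
Let $h$ have an inverse in $\B_2$. The following are equivalent.
\begin{description}
\item[a)] $\omega=(h^\dag h)^{-1}$ is stationary.
\item[b)] $\TT^t$ preserves the trace.
\item[c) No flux.] If $\tau$ is bounded and $\tau-\Phi(\tau)\in\B_1$, then $\Tr[\tau-\Phi(\tau)]=0$.
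\end{description}
If $h$ is indecomposable and $e$ is any one normalized eigenvector of $h^\dag h$, they are also equivalent to
\begin{description}
\item[d) Recurrence.] $\displaystyle\sum_{n\geq1}\langle e|\,\Phi^n(|e\rangle\langle e|)\,|e\rangle=\infty$.
\end{description}
\end{thm}
\begin{proof}
The equivalence of a) and b) is Proposition \ref{formula}. For bounded $x$ define
$$\Aa(x)=\int_0^\infty e^{-s}\,\Gamma_sx\Gamma_s\,ds,\qquad
\Psi(x)=\int_0^\infty e^{-s}(h\Gamma_s)x(h\Gamma_s)^\dag ds .$$
These maps are positive and normal. As $\Aa(\one)=(\one+K^2)^{-1}\in\B_1$, the map $\Aa$ takes values in $\B_1$.
Comparing matrix elements in the eigenbasis of $K$ gives $\Psi(x)=\Phi(x-\Aa(x))$.
By (\ref{dyson}), on $\B_1$,
$$\Rr:=\int_0^\infty e^{-t}\,\TT^t\,dt=\sum_{n\geq0}\Aa\Psi^n .$$
The operator $Y=\one+\omega$ satisfies $\Aa(Y)=\omega$ and $\Psi(Y)=\one$. Thus $Y-\Psi(Y)=\omega$, and
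\begin{equation}\label{telescope}
\sum_{n<m}\Psi^n(\omega)=Y-\Psi^m(Y)\leq Y .
\end{equation}

a) $\Rightarrow$ c). Apply $\Aa$ to (\ref{telescope}). Since $\Rr\omega=\omega$, we find $\|\Aa\Psi^m(Y)\|_1\to0$.
As $Y\geq\one$, it follows that $\|\Aa\Psi^m(\tau)\|_1\to0$ for every bounded $\tau$.
If $y=\tau-\Phi(\tau)$ is in $\B_1$, so is $z=\tau-\Psi(\tau)=y+\Phi(\Aa(\tau))$, and
$$\Rr z=\lim_{m\to\infty}\big(\Aa(\tau)-\Aa\Psi^m(\tau)\big)=\Aa(\tau).$$
Both $\Rr$ and $\Phi$ preserve the trace. Hence $\Tr y+\Tr\Aa(\tau)=\Tr z=\Tr\Aa(\tau)$, and $\Tr y=0$.

c) $\Rightarrow$ a). By (\ref{telescope}), $\tau_0=\sum_n\Psi^n(\omega)$ is bounded.
It satisfies $\Psi(\tau_0)=\tau_0-\omega$ and $\Aa(\tau_0)=\Rr\omega$.
For $\tau=\tau_0-\Aa(\tau_0)$ we have $\Phi(\tau)=\Psi(\tau_0)$, so
\begin{equation}\label{flux}
\tau-\Phi(\tau)=\sigma,\qquad \sigma:=\omega-\Rr\omega=\int_0^\infty e^{-t}\big(\omega-\omega(t)\big)\,dt .
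\end{equation}
The integrand is positive and continuous. By c), $\Tr\sigma=0$, so $\omega(t)=\omega$ for all $t$.

Now let $h$ be indecomposable, and put $p=|e\rangle\langle e|$.

b) $\Rightarrow$ d). The operator $h$ is ergodic and $p$ is tame.
By Theorem \ref{conv}, $p(t)\to\omega/\Tr\omega$.
The operators $X(t)=Kp(t)K$ are uniformly bounded, so they converge weakly to $\one/\Tr\omega$.
Hence the expectation of (\ref{green}) in $e$ is infinite.

d) $\Rightarrow$ a). Suppose that a) fails. Then $P=P_+=0$, and $\omega(t)\to0$ strongly by Theorem \ref{conv}.
So the operator $\sigma$ in (\ref{flux}) is injective.
Let $Q$ be the eigenprojector of $K$ with $p\leq Q$. It has finite rank, so $p\leq c_1Q\sigma Q$ for some $c_1$.
Lemma \ref{muntz} in the Appendix gives $p\leq c_2M(\sigma)$.
Since $M(p)=p$, we get $\Phi(p)\leq c_2\Phi(\sigma)$, and by (\ref{flux})
$$\sum_{n=1}^m\Phi^n(p)\leq c_2\big(\Phi(\tau)-\Phi^{m+1}(\tau)\big)\leq2c_2\|\tau\|\,\one .$$
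So d) fails.
\end{proof}

The flux test has a consequence in the spirit of the Kato--Rosenblum theorem.
Traces of commutators are used in a similar way in the perturbation theory of operators; compare \cite{V79}.

\begin{cor}{\bf Stability.}\label{stability}
Let $K>0$ with $K^{-1}\in\B_2$, and let $U$, $U'$ be unitary with $U'-U\in\B_1$.
Then $K^{-2}$ is stationary for $h=UK$ if and only if it is stationary for $h'=U'K$.
\end{cor}
\begin{proof}
Put $B=U'-U$. For bounded $\tau$ and $x=M(\tau)$, the two jump maps differ by
$U'xU'^\dag-UxU^\dag=BxU'^\dag+UxB^\dag$.
This is in $\B_1$, and its trace is $\Tr[x(U'^\dag B+B^\dag U)]=0$, since the operator in parentheses vanishes.
So condition c) of Theorem \ref{test} is the same for $h$ and $h'$.
\end{proof}

\subsection{Prescribing the limit}\label{inverse}

For matrices, the existence part of the next theorem was stated in \cite{BNT08}.
In infinite dimension one has to prevent explosion in addition.

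\begin{thm}{\bf The states which can attract all paths.}\label{leading}
Let $2\leq\dim\Hh\leq\infty$. A state $\rho$ is the limit of all paths of some simple generator if and only if
it is pure, or it is injective and not a multiple of $\one$. The convergence is then in trace norm.
\end{thm}
\begin{proof}
Suppose that all paths converge to $\rho$. Then the convergence is in trace norm by Theorem \ref{conv}, and $\rho$ is the only stationary state.
By Theorem \ref{stat}, either $\rho=P$ is pure, or $P=0$ and there is a single ergodic part.
In the second case $P_+=\one$, because a state on $(\one-P_+)\Hh$ would tend to zero.
So $h$ is ergodic and $\rho\propto K^{-2}$ is injective.
If $\rho$ were a multiple of $\one$, then $h$ would be a multiple of a unitary, hence decomposable.

Conversely, let $\rho=|e_1\rangle\langle e_1|$. Extend $e_1$ to an orthonormal basis and take $h=\sum_n|e_n\rangle\langle e_{n+1}|$.
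Then $P=\rho$, $P_+=0$ and $\Phi(x)=hxh^\dag$. So (\ref{omega}) gives $\Omega\sigma=(\Tr\sigma)\rho$.

Finally let $\rho$ be injective and not a multiple of $\one$.
Order an eigenbasis $e_1,e_2,\dots$ by decreasing eigenvalues, and let $e_1,\dots,e_m$ span the first eigenspace, so that $m<\dim\Hh$. Put
$$K=\rho^{-1/2},\qquad B=\sum_n2^{-n}\big(|e_n\rangle\langle e_{n+1}|+|e_{n+1}\rangle\langle e_n|\big),\qquad h=e^{iB}K .$$
For $U=\one$ the flux test is satisfied, since $\tau-M(\tau)$ has zero diagonal.
As $e^{iB}-\one\in\B_1$, Corollary \ref{stability} shows that the semigroup of $h$ preserves the trace.

It remains to see that $h$ is indecomposable. Let $x\in\Cc$. It commutes with $B$, since $\|B\|\leq2<\pi$, and it leaves
the span of $e_1,\dots,e_m$ invariant. So $xe_1=f(B)e_1$ for a polynomial $f$ of degree $d<m$.
The vector $e_1$ is cyclic for $B$, hence $x=f(B)$.
If $d\geq1$, then $\langle e_{m+1}|f(B)|e_{m+1-d}\rangle\neq0$, which contradicts the invariance.
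So $x$ is a multiple of $\one$. Thus $h$ is ergodic, and $\Omega\sigma=(\Tr\sigma)\rho$.
\end{proof}

\section{Special operators and examples}\label{special}

\subsection{Bounded operators}

If $\TT^t$ preserves the trace, the ergodic parts are simply the indecomposable parts with an inverse in $\B_2$.
A bounded operator has a compact inverse only in finite dimension. So Theorem \ref{stat} gives:

\begin{cor}
For bounded $h$, the ergodic parts are the invertible indecomposable parts of finite dimension.
If $h$ has no such part, its stationary states are exactly the states on $\ker h$.
\end{cor}

Thus, to attract all paths to an injective state of an infinite system, as in Theorem \ref{leading}, one needs an unbounded $h$.

\subsection{Escape and the modes of convergence}

Let $he_n=w_ne_{n+1}$ for $n\geq0$, with $w_n>0$.
There is no kernel, and no part is invertible, since the ranges of the powers of $h$ have zero intersection.
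So all paths tend to zero. The path starting at $|e_0\rangle\langle e_0|$ stays diagonal and follows the birth process with rates $w_n^2$.

\medskip $\bullet$ For $w_n=1$ the range of $h$ is closed, and $\|\rho(t)\|_1=1$ for all $t$.
So the Hilbert--Schmidt norm in Theorem \ref{conv}b cannot be replaced by the trace norm.

\medskip $\bullet$ For $w_n^2=1/n!$ the mean time to reach site $n$ is at most $2(n-1)!$, and the mean stay there is $n!$.
At time $t_n=\sqrt n\,(n-1)!$ the process has not yet arrived with probability at most $2/\sqrt n$, and it has already left
with probability at most $1/\sqrt n$. Hence $\|\rho(t_n)\|\geq1-3/\sqrt n$.
So the strong convergence in Theorem \ref{conv}a cannot be replaced by convergence in operator norm, even for compact $h$.

\subsection{Failure of the formula, and small perturbations}

Let $Ue_n=e_{n+1}$ on $\ell^2(\mathbb Z)$. Put $Ke_0=e_0$, and $Ke_n=2^\ell e_n$ for $2^\ell\leq|n|<2^{\ell+1}$.
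Then $\omega=K^{-2}$ is of trace class, and it solves $\D_h(\omega)=0$ matrix element by matrix element, for $h=UK$.
But the projector $\tau$ onto the sites $n\geq0$ satisfies $\tau-\Phi(\tau)=|e_0\rangle\langle e_0|$.
By Theorem \ref{test}, $\omega$ is \emph{not} stationary.

The same example shows that Corollary \ref{stability} is sharp in the Schatten scale.

\begin{proposition}
In this example there is a unitary $U'$, with $U'-U$ in the Schatten class $\B_p$ for every $p>1$, such that $\omega$ is stationary for $U'K$.
\end{proposition}
\begin{proof}
We use Berg's technique of gradual exchange \cite{B75}.
On level $\ell\geq0$ put $a=2^\ell$, $\theta=\pi/(2a)$, $f_j=e_{a+j}$ and $g_j=e_{-2a+1+j}$, and define
$$v_j^\ell=\cos(j\theta)f_j+\sin(j\theta)g_j,\qquad w_j^\ell=-\sin(j\theta)f_j+\cos(j\theta)g_j,\qquad 0\leq j\leq a .$$
The vectors with $j<a$, for all levels, form together with $e_0$ an orthonormal basis of eigenvectors of $K$.
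Let $V$ fix $e_0$ and rotate each plane $(f_j,g_j)$ with $j<a$ by the angle $\theta$. Put $U'=UV$. Then
$$\|U'-U\|_p^p\leq\sum_\ell2^{\ell+1}\big(\pi2^{-\ell-1}\big)^p<\infty\qquad\text{for }p>1 .$$
For $j<a$ we have $U'v^\ell_j=v^\ell_{j+1}$ and $U'w^\ell_j=w^\ell_{j+1}$. At the ends,
$w^\ell_a=-v_0^{\ell+1}$, and $v^\ell_a=w_0^{\ell-1}$ for $\ell\geq1$. On the lowest level $v^0_1=e_0$ and $U'e_0=v^0_0$.
So $U'$ permutes the basis, up to signs, in finite cycles.
Hence $U'K$ is a direct sum of invertible finite matrices, and $\omega$ is stationary on each summand.
\end{proof}

In particular, the singular values of $h$ alone do not decide whether the formula holds.

\section{Summary and Conclusion}\label{summary}

For a simple generator with an arbitrary closed operator $h$, a path has three possible fates.
Part of the probability decays into the kernel, in the amount given by the series in (\ref{omega}).
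Part of it sits in ergodic parts of $h$ and relaxes there to $(h_j^\dag h_j)^{-1}$, suitably normalized.
The rest leaves every finite dimensional subspace for good.
No oscillation survives. All of this follows from the decrease of $\Tr[h^\dag h\rho^2]$, which takes over the role that
compactness plays for matrices.

An indecomposable part is ergodic precisely when its inverse is of Hilbert--Schmidt class and its jump map is recurrent.
Every injective state other than the maximally mixed one is the equilibrium of such an operator.

We have not treated generators with a Hamiltonian or with several operators, nor rates of convergence.
When $h$ explodes, our results concern the minimal semigroup only. Other solutions, which return the lost probability to the
system, depend on data not contained in $h$.

\section{Appendix}\label{appendix}

\subsection{Minimal projectors}

\begin{lem}\label{atoms}
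Let $Q\in\Cc$ be a projector such that the restriction of $K$ to $Q\Hh$ has a compact inverse.
Then $Q$ is a sum of mutually orthogonal minimal projectors of $\Cc$.
\end{lem}
\begin{proof}
The hypothesis passes to smaller projectors of $\Cc$. By Zorn's lemma it suffices to find one minimal projector below $Q\neq0$.
Let $\Nn$ be an eigenspace of the restriction of $K$ to $Q\Hh$.
It has finite dimension and is invariant under all projectors of $\Cc$ below $Q$.
Among these choose $q_0$ so that $\Nn_0=q_0\Nn$ is nonzero and of least dimension.
Let $q\leq q_0$ be the smallest projector of $\Cc$ whose range contains $\Nn_0$. Then $q\Nn=\Nn_0$.
If $q=q_1+q_2$ with projectors $q_1,q_2\in\Cc$, then $\Nn_0=q_1\Nn\oplus q_2\Nn$.
By the choice of $q_0$ one summand vanishes, say the second. The range of $q_1$ then contains $\Nn_0$, so $q_1=q$.
\end{proof}

\subsection{Separating one eigenvalue}

The next proof uses the classical Blaschke product argument from M\"untz's theorem.

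\begin{lem}\label{muntz}
Let $K>0$ with $K^{-1}\in\B_2$, and let $Q$ be an eigenprojector of $K$.
There is a constant $c$ such that $Q\sigma Q\leq cM(\sigma)$ for all bounded $\sigma\geq0$.
\end{lem}
\begin{proof}
Let $k$ be the eigenvalue of $Q$. Let $z_b=k_b^2/2$, where $k_b$ runs through the other distinct eigenvalues.
Since $\sum_b1/z_b<\infty$, the product
$$F(z)=\frac{\gamma}{1+z}\prod_b\frac{z_b-z}{z_b+z}$$
converges for $\re z>0$ and, for $\gamma\neq0$, vanishes only at the $z_b$. Choose $\gamma$ so that $kF(k^2/2)=1$.
Since $|F(z)|\leq|\gamma|/|1+z|$, the Paley--Wiener theorem shows that $F$ is the Laplace transform of some $f\in L^2(0,\infty)$.
For finite linear combinations $\psi$ of eigenvectors we then have $Q\psi=\int_0^\infty f(s)K\Gamma_s\psi\,ds$.
By the Cauchy--Schwarz inequality,
$$\|\sigma^{1/2}Q\psi\|^2\leq\|f\|_{L^2}^2\int_0^\infty\|\sigma^{1/2}K\Gamma_s\psi\|^2ds
=\|f\|_{L^2}^2\,\langle\psi|M(\sigma)|\psi\rangle .\qedhere$$
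\end{proof}

\begin{thebibliography}{TKRWV10}\small

\bibitem[AFGK26]{AFGK26} D.~Amato, P.~Facchi, G.~Gramegna, A.~Konderak:
Long-time dynamics of open quantum systems: mathematical and physical aspects. arXiv:2611.28906.

\bibitem[ASR16]{ASR16} R.~Azouit, A.~Sarlette, P.~Rouchon:
Well-posedness and convergence of the Lindblad master equation for a quantum harmonic oscillator with multi-photon drive and damping.
ESAIM Control Optim. Calc. Var. 22 (2016) 1353; arXiv:1511.03898.

\bibitem[BN08]{BN08} B.~Baumgartner, H.~Narnhofer:
Analysis of quantum semigroups with GKS--Lindblad generators II. General. J. Phys. A 41 (2008) 395303.

\bibitem[BN12]{BN12} B.~Baumgartner, H.~Narnhofer:
The structures of state space concerning quantum dynamical semigroups. Rev. Math. Phys. 24 (2012) 1250001; arXiv:1101.3914.

\bibitem[BNT08]{BNT08} B.~Baumgartner, H.~Narnhofer, W.~Thirring:
Analysis of quantum semigroups with GKS--Lindblad generators I. Simple generators. J. Phys. A 41 (2008) 065201; arXiv:0710.5385.

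\bibitem[B75]{B75} I.~D.~Berg: On approximation of normal operators by weighted shifts. Michigan Math. J. 21 (1975) 377.

\bibitem[CG21]{CG21} R.~Carbone, F.~Girotti:
Absorption in invariant domains for semigroups of quantum channels. Ann. Henri Poincar\'e 22 (2021) 2497.

\bibitem[CP16]{CP16} R.~Carbone, Y.~Pautrat:
Irreducible decompositions and stationary states of quantum channels. Rep. Math. Phys. 77 (2016) 293; arXiv:1507.08404.

\bibitem[CF98]{CF98} A.~M.~Chebotarev, F.~Fagnola:
Sufficient conditions for conservativity of minimal quantum dynamical semigroups. J. Funct. Anal. 153 (1998) 382.

\bibitem[Da77]{Da77} E.~B.~Davies:
Quantum dynamical semigroups and the neutron diffusion equation. Rep. Math. Phys. 11 (1977) 169.

\bibitem[D03]{D03} K.~Dietz: On the parameterization of Lindblad equations. J. Phys. A 36 (2003) 5595.

\bibitem[EN00]{EN00} K.-J.~Engel, R.~Nagel: One-Parameter Semigroups for Linear Evolution Equations. Springer, 2000.

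\bibitem[F99]{F99} F.~Fagnola: Quantum Markov semigroups and quantum flows. Proyecciones 18 (1999) 1.

\bibitem[FR01]{FR01} F.~Fagnola, R.~Rebolledo:
On the existence of stationary states for quantum dynamical semigroups. J. Math. Phys. 42 (2001) 1296.

\bibitem[FR03]{FR03} F.~Fagnola, R.~Rebolledo:
Transience and recurrence of quantum Markov semigroups. Probab. Theory Related Fields 126 (2003) 289.

\bibitem[FV82]{FV82} A.~Frigerio, M.~Verri:
Long-time asymptotic properties of dynamical semigroups on $W^*$-algebras. Math. Z. 180 (1982) 275.

\bibitem[G22]{G22} F.~Girotti: Absorption and fixed points for semigroups of quantum channels. arXiv:2204.12987.

\bibitem[GKS76]{GKS76} V.~Gorini, A.~Kossakowski, E.~C.~G.~Sudarshan:
Completely positive dynamical semigroups of $N$-level systems. J. Math. Phys. 17 (1976) 821.

\bibitem[K54]{K54} T.~Kato: On the semi-groups generated by Kolmogoroff's differential equations. J. Math. Soc. Japan 6 (1954) 1.

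\bibitem[L76]{L76} G.~Lindblad: On the generators of quantum dynamical semigroups. Commun. Math. Phys. 48 (1976) 119.

\bibitem[Ly83]{Ly83} T.~Lyons: A simple criterion for transience of a reversible Markov chain. Ann. Probab. 11 (1983) 393.

\bibitem[N97]{N97} J.~R.~Norris: Markov Chains. Cambridge University Press, 1997.

\bibitem[P96]{P96} D.~Petz: Monotone metrics on matrix spaces. Linear Algebra Appl. 244 (1996) 81.

\bibitem[RRS23]{RRS23} R.~Robin, P.~Rouchon, L.-A.~Sellem:
Convergence of bipartite open quantum systems stabilized by reservoir engineering. arXiv:2311.10037.

\bibitem[RS13]{RS13} P.~Rouchon, A.~Sarlette:
Contraction and stability analysis of steady-states for open quantum systems described by Lindblad differential equations. arXiv:1302.6899.

\bibitem[TKRWV10]{TKRWV10} K.~Temme, M.~J.~Kastoryano, M.~B.~Ruskai, M.~M.~Wolf, F.~Verstraete:
The $\chi^2$-divergence and mixing times of quantum Markov processes. J. Math. Phys. 51 (2010) 122201.

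\bibitem[V79]{V79} D.~Voiculescu:
Some results on norm-ideal perturbations of Hilbert space operators. J. Operator Theory 2 (1979) 3.

\end{thebibliography}

\end{document}
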